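\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ra}{\rightarrow}
\renewcommand{\phi}{\varphi}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ad}{\mathcal{A}^\dagger}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\Dd}{\mathbf{D}^\dagger}
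\newcommand{\dcris}{\mathbf{D}_{\mathrm{cris}}}
\newcommand{\ddR}{\mathbf{D}_{\mathrm{dR}}}
\newcommand{\ddif}[1]{\mathbf{D}^+_{\mathrm{dif},#1}}
\newcommand{\bdR}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\bcris}{\mathbf{B}_{\mathrm{cris}}}
\newcommand{\btrig}{\widetilde{\mathbf{B}}^{\dagger}_{\mathrm{rig}}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\spe}{\operatorname{sp}}

\title[Bloch and Kato's exponential map and Hodge-Tate theory]
{Bloch and Kato's exponential map and the Hodge-Tate decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a lattice in a de Rham representation with Hodge-Tate
weights $0$ and $1$, for instance the Tate module of an abelian variety
with arbitrary reduction over an arbitrary $p$-adic field ($p$ odd).
We prove that near the boundary of weight space, the Iwasawa
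cohomology of $T$ is canonically isomorphic to the overconvergent
$(\phi,\Gamma)$-module of $T$ itself. At a character of large
conductor, this isomorphism turns Bloch and Kato's exponential map and
its dual into the two maps of the Hodge-Tate sequence, and it matches
the integral structures up to a bounded power of a uniformizer. For a
$p$-divisible group over an unramified base, it extends to all of
weight space and expresses the points of the group in the cyclotomic
tower in terms of the Wach module.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Fix an odd prime $p$. If $V$ is the rational Tate module of an abelian
variety over a $p$-adic field, there are two short exact sequences
with the tangent space $\tan(V)=\ddR(V)/\Fil^0\ddR(V)$ on the left and
$\Fil^0\ddR(V)$ on the right. The first is Tate's \cite{Ta67}, and its
middle term is $\Cp\otimes V$. The second is Bloch and Kato's
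\cite{BK90}: its middle term is a Galois cohomology group, and its maps
are $\exp$ and $\exp^*$. A lattice $T\subset V$ gives a lattice in each
of the two middle terms.

We show in this article that after a sufficiently ramified cyclotomic
twist, these two sequences are the same. The reason is that the two
families to which they belong, the Iwasawa cohomology and the
$(\phi,\Gamma)$-module, are the same.

By Shapiro's lemma, nothing is lost by taking the base field to be
$\Qp$ (see remark \ref{base}). Let therefore $V$ be a de Rham
representation of $G_{\Qp}$ whose Hodge-Tate weights are in $\{0,1\}$,
and let $T$ be a stable lattice. Let $F_n=\Qp(\eps^{(n)})$, where
$\eps^{(n)}$ is a primitive $p^n$th root of unity, let
$\Gamma=\{\sigma_a\}_{a\in\Zp^*}$ be the Galois group of this tower,
and let $\Lambda=\Zp[[\Gamma]]$. The overconvergent
$(\phi,\Gamma)$-module $\Dd(T)$ is a module over a ring $\Ad$ of
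Laurent series in a variable $\pi$, and Fontaine's isomorphism
identifies $H^1_{Iw}(T)$ with $\Dd(T)^{\psi=1}$. We choose a character
$\omega$ of $(\ZZ/p)^*$, and we use the \emph{same} variable $\pi$ on
the corresponding component of weight space, by means of the ring
homomorphism
\[ \kappa:\Lambda\ra\Zp[[\pi]],\qquad
\kappa(\sigma_a)=\omega(a)(1+\pi)^{\log(a)/p}. \]

\begin{theoA}
If $x\in H^1_{Iw}(T)=\Dd(T)^{\psi=1}$, then the limit
\[ \LL(x)=\lim_{k\ra\infty}\sum_{a\in(\ZZ/p^k)^*}\kappa(\sigma_a)\,
\phi^{k-1}\psi^k\big((1+\pi)^{-1}\sigma_a^{-1}x\big) \]
exists for the weak topology, does not depend on the representatives
$a$, and is overconvergent. The map $\LL$ induces an isomorphism
\[ \Ad\otimes_{\Lambda,\kappa}H^1_{Iw}(T)\simeq\Dd(T). \]
\end{theoA}

At $\pi=\eps^{(n)}-1$, the map $\kappa$ becomes a character $\eta_n$ of
conductor $p^{n+1}$. Let $\mu_n:F_{n+1}\ra F_n$ be the
$\eta_n$-resolvent divided by the Gauss sum (see \S\ref{notations}).

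\begin{theoB}
For $n\gg0$, the map $\LL$ specializes to a map $\spe_n$ which induces
an isomorphism $\Cp\otimes_{\Lambda,\eta_n}H^1(F_{n+1},V)\simeq
\Cp\otimes V$, and the following diagram commutes:
\[ \begin{CD}
F_{n+1}\otimes\tan(V) @>{\exp}>> H^1(F_{n+1},V) @>{\exp^*}>>
F_{n+1}\otimes\Fil^0\ddR(V) \\
@V{\mu_n}VV @V{\spe_n}VV @V{p^{n+1}\mu_n}VV \\
\Cp\otimes\tan(V) @>>> \Cp\otimes V @>>> \Cp\otimes\Fil^0\ddR(V).
\end{CD} \]
Here the bottom row is the Hodge-Tate sequence. In addition, there is
an integer $c$, independent of $n$, such that $(\eps^{(n)}-1)^c$ maps
each of the two lattices $\OO_{\Cp}\cdot\spe_n(H^1(F_{n+1},T))$ and
$\OO_{\Cp}\otimes T$ into the other.
\end{theoB}

The local Tamagawa number conjectures (see \cite{BB08}) are statements
about a determinant built from $\exp$ and $\exp^*$. Theorem B computes
the two maps themselves, relative to the integral cohomology. It gives
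for example the lattice of logarithms of the points of trace zero of
any abelian variety (corollary \ref{logs}).

In the case of good reduction, nothing needs to be large and $c$
disappears. Let $N(T)$ be the Wach module of $T$, and let $\omega_0$ be
the Teichm\"uller character. We say that $T$ is anomalous if $\Fp$ or
$\Fp(1)$ is a Jordan-H\"older factor of $T/pT$.

\begin{theoC}
Let $T$ be the Tate module of a $p$-divisible group over $\Zp$. Assume
that $T$ is not anomalous, or that
$\omega\notin\{1,\omega_0,\omega_0^{-1}\}$. Let $N_\omega(T)$ be the set
of $x\in N(T)$ whose image $x(0)\in\dcris(V)$ lies in $\Fil^0$ if
$\omega\neq1$, and in $(1-p\phi)^{-1}(1-\phi)\Fil^0$ if $\omega=1$.
Then $\LL$ and $\phi^n(\pi)^{-1}\LL$ induce isomorphisms
\[ H^1_{Iw}(T)^\omega\simeq N_\omega(T)\quad\text{and}\quad
H^1_f(F_{n+1},T)^\omega\simeq(\phi^n)^*N(T)/N_\omega(T)
\quad\text{for all $n\geq0$.} \]
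\end{theoC}

If $T$ comes from an abelian variety $A$, the group on the left of the
second formula is the $\omega$-part of the $p$-adic completion of
$A(F_{n+1})$. The Galois group acts on the right through $\kappa$, that
is, by multiplication by power series.

Let us say what is owed to earlier work. Our starting point is Berger's
article \cite{Be03}, and the extension of its formulas to de Rham
representations (Cherbonnier and Colmez \cite{CC99} for $\exp^*$,
Nakamura \cite{Na14} for $\exp$). The limit in theorem A is an instance
of Colmez's direct image by a diffeomorphism \cite[\S V.1]{Co10},
applied to the logarithm. His results give the analogue of theorem A
over the $p$-adic completion of $\Ad$, but an isomorphism over that
ring cannot be evaluated at any character. The main point of this
article is the overconvergence. We obtain it by writing the direct
image as a differential operator of infinite order on Berger's
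differential equation. Functions of the connection of that equation
were used by Rodrigues Jacinto \cite{RJ18} to interpolate $\exp$ and
$\exp^*$ on small disks around the characters of large conductor. The
module $\DD^\dagger_{\mathrm{rig}}(V)^{\psi=0}$ was known to be
projective of rank $\dim V$ over the Robba ring of $\Gamma$ (see
\cite[\S3.1]{KPX}), but to our knowledge it had not been identified.

Theorem C is closer to known results. Coleman maps were constructed
from bases of Wach modules by Lei, Loeffler and Zerbes
\cite{LLZ10,LLZ11}, who also studied their images. The logarithmic
matrices of Pollack \cite{Po03}, Sprung \cite{Sp12}, and B\"uy\"ukboduk
and Lei \cite{BL17} have the same shape as the period matrix of a Wach
module. Theorem C is a basis-free explanation of that coincidence, and
it extends Kobayashi's description \cite{Ko03} of the local points of a
supersingular elliptic curve.

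We do not treat $p=2$, nor the three exceptional characters of an
anomalous $T$ in theorem C, and we prove nothing for other Hodge-Tate
weights. The appendix shows that our method requires the hypothesis
made on $V$.

\renewcommand{\thesection}{\Roman{section}}
\section{Changes of variable in $(\phi,\Gamma)$-modules}

\subsection{Notations}\label{notations}
Our conventions are those of \cite{Be03}. In particular, the
Hodge-Tate weight of $\Qp(1)$ is $1$, and
$(\eps^{(n+1)})^p=\eps^{(n)}$. Unadorned tensor products are over $\Qp$
or $\Zp$. Let $H$ be the kernel of the cyclotomic character $\chi$, let
$\sigma_a\in\Gamma$ be the element with $\chi(\sigma_a)=a$, and let
$\Delta$ be the torsion subgroup of $\Gamma$. If $X$ is a
$\Zp[\Delta]$-module, then $X^\omega$ is its $\omega$-eigenspace. We set
$\gamma=\sigma_{\exp(p)}$ and $\gamma_n=\gamma^{p^{n-1}}$, so that
$\kappa(\gamma)=1+\pi$ and $\log\chi(\gamma_n)=p^n$.

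For $r>1$, let $\RR^r$ be the ring of Laurent series $g=\sum a_j\pi^j$
with $a_j\in\Qp$ which converge on $0<v_p(\pi)\leq1/r$. It is complete
for the family of multiplicative norms $|g|_s=\sup_j|a_j|p^{-j/s}$,
where $s\geq r$. Let $\RR=\cup_r\RR^r$, let $\RR^+=\RR\cap\Qp[[\pi]]$,
and let $\Ad$ be the ring of elements of $\RR$ with coefficients in
$\Zp$. The ring $\Ad$ is a discrete valuation ring with uniformizer $p$
and residue field $\Fp((\pi))$. As usual $t=\log(1+\pi)$ and
$\partial=(1+\pi)d/d\pi$. We have $|\phi(g)|_{ps}=|g|_s$. Let
$r_n=p^{n-1}(p-1)$ and let $n(r)$ be the least $n$ such that
$r_n\geq r$.

Let $\HH(\Gamma)$ be the algebra of distributions on $\Gamma$. It
contains $\nabla=\log(\gamma)/p$. The map $\kappa$ extends to a map
$\HH(\Gamma)\ra\RR^+$, and $\kappa(\nabla)=t/p$.

For $n\geq1$, we have
$\eta_n(\sigma_a)=\omega(a)(\eps^{(n)})^{\log(a)/p}$. If
$u\in F_{n+1}$, we set
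\[ \mu_n(u)=\frac{\sum_a\eta_n(\sigma_a)^{-1}\sigma_a(u)}
{\sum_a\eta_n(\sigma_a)^{-1}\sigma_a(\eps^{(n+1)})}, \]
where $a$ runs through $(\ZZ/p^{n+1})^*$. The $\Qp$-linear map $\mu_n$
kills $F_n$ and sends $\sigma_a(\eps^{(n+1)})$ to $\eta_n(\sigma_a)$. It
is therefore a surjection onto $F_n$, and by counting dimensions its
restriction to $(\ker\Tr_{F_{n+1}/F_n})^\omega$ is bijective.

\subsection{The differential equation of a de Rham representation}
Until the appendix, $V$ is a de Rham representation of $G_{\Qp}$ of
dimension $d$ with weights in $\{0,1\}$. We write $\Fil^0$ for
$\Fil^0\ddR(V)$. By \cite{CC98}, $\Dd(T)$ is free of rank $d$ over $\Ad$.
We write $\DD=\RR\otimes_{\Ad}\Dd(T)=\cup_r\DD^r$, where $\DD^r$ is free
over $\RR^r$ for $r\gg0$. If $n\geq n(r)$, there is a map
$\iota_n=\phi^{-n}:\DD^r\ra\bdR^+\otimes V$, under which $\pi$ becomes
$\eps^{(n)}e^{t/p^n}-1$. The following is due to Berger (see
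\cite[\S5]{Be02} and \cite{Be08b}).

\begin{prop}\label{ndr}
There exists $r(V)>1$ such that the following holds for $r\geq r(V)$.
If $n\geq n(r)$, then $\iota_n$ maps a basis of $\DD^r$ to a basis of
the $F_n[[t]]$-module
\[ \ddif{n}=F_n[[t]]\otimes\Fil^0+\,tF_n[[t]]\otimes\ddR(V). \]
The set $\NN^r$ of $z\in\DD^r[1/t]$ such that $\iota_n(z)\in
F_n[[t]]\otimes\ddR(V)$ for all $n\geq n(r)$ is free of rank $d$ over
$\RR^r$, and it is stable under $\Gamma$ and under the connection
$\partial=t^{-1}\nabla$. If $e$ is a basis of $\NN^r$, then $e$ is a
basis of $\NN^s$ for $s\geq r$, $\phi(e)$ is a basis of $\NN^{pr}$, and
$\iota_n(e)$ is a basis of $F_n[[t]]\otimes\ddR(V)$.
\end{prop}

Let $\NN=\cup_r\NN^r$. We have $t\NN^r\subset\DD^r\subset\NN^r$ and
$\partial\phi=p\phi\partial$, and
\[ \NN^{p^kr}=\oplus_{i=0}^{p^k-1}(1+\pi)^i\phi^k(\NN^r). \]
There are similar decompositions of $\DD^{p^kr}$ and of $\Dd(T)$. Since
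$\psi$ maps $\NN^{pr}$ to $\NN^r$, we have
$\NN^{\psi=1}\subset\NN^{r(V)}$. We fix a basis of $\NN^{r(V)}$, and we
denote by $|z|_s$ the largest of the norms of the coordinates of $z$.
The algebra $\HH(\Gamma)$ acts continuously on $\NN^r$ and on $\DD^r$.
For a given $s$, the operator $\nabla$ is bounded for $|\cdot|_s$, and
$\sigma_a=\exp(\log(a)\nabla)$ for that norm when $a$ is close enough to
$1$.

Let $\ev_n(z)\in F_n\otimes\ddR(V)$ be the constant term of
$\iota_n(z)$. The map $\ev_n$ is continuous and commutes with $\Gamma$.
It satisfies $\ev_n(gz)=g(\eps^{(n)}-1)\ev_n(z)$, as well as
\[ \ev_{n+1}\circ\,\phi=\ev_n\quad\text{and}\quad
\ev_n\circ\,\psi=p^{-1}\Tr_{F_{n+1}/F_n}\circ\ev_{n+1}. \]
By looking at the poles of the coordinates of $z$ in a basis of $\DD^r$,
we get
\begin{equation}\label{dinn}
\DD^r=\{z\in\NN^r\mid\ev_n(z)\in F_n\otimes\Fil^0
\text{ for all $n\geq n(r)$}\}.
\end{equation}
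Finally, Fontaine's map $\theta$ induces an isomorphism
$\Cp\otimes_{F_n}(\ddif{n}/t)\simeq\Cp\otimes V$, and the Hodge-Tate
decomposition comes from
\begin{equation}\label{sen}
\ddif{n}/t\,\ddif{n}=(tF_n\otimes\tan(V))\oplus(F_n\otimes\Fil^0).
\end{equation}
The first map in the bottom row of theorem B is $u\mapsto tu$, and the
second one is the projection.

\subsection{Iwasawa cohomology and exponential maps}
For $n\geq1$, let $h^1_n:\DD^{\psi=1}\ra H^1(F_n,V)$ be the map of
\cite[\S I.5]{Be03}. If $x\in\DD^{\psi=1}$, one solves
$(\gamma_n-1)z=(\phi-1)x$ with $z\in\DD^{\psi=0}$, and then
$(\phi-1)b=z$ with $b\in\btrig\otimes V$. The class $h^1_n(x)$ is that of
the cocycle
\[ \sigma\mapsto\frac{\sigma-1}{\gamma_n-1}x-(\sigma-1)b. \]
The map $h^1_n$ commutes with $\Gamma$ and vanishes on
$(\gamma_n-1)\DD^{\psi=1}$. We shall use the following results. For (1)
and (2), see \cite{PR94} and \cite{CC99}; (3) is due to Pottharst, see
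\cite[\S4.4]{KPX}.

\begin{prop}\label{iw}
\begin{enumerate}
\item The maps $h^1_n$ identify $\Dd(T)^{\psi=1}$ with $H^1_{Iw}(T)$.
The $\Zp[[\gamma-1]]$-module $H^1_{Iw}(T)^\omega$ is finitely generated
of rank $d$, and its torsion submodule is $(T^H)^\omega$.
\item We have $H^2_{Iw}(T)=T(-1)_H$, and there are exact sequences
\[ 0\ra H^1_{Iw}(T)/(\gamma_n-1)\ra H^1(F_n,T)\ra
H^2_{Iw}(T)^{\gamma_n=1}\ra0. \]
\item We have $\DD^{\psi=1}=\HH(\Gamma)\otimes_\Lambda H^1_{Iw}(T)$ and
$\DD/(\psi-1)=\HH(\Gamma)\otimes_\Lambda H^2_{Iw}(T)$.
\end{enumerate}
\end{prop}

We fix a monic polynomial $P\in\Zp[X]$ such that $P(\gamma-1)$ kills
$T^H$ and $H^2_{Iw}(T)$. Note that $P(\pi)$ is a unit of $\Ad$, and that
$P(\eps^{(n)}-1)$ divides $(\eps^{(n)}-1)^{\deg P}$ for $n\gg0$.

\begin{prop}\label{formulas}
Let $n\geq n(r(V))$.
\begin{enumerate}
\item If $x\in\Dd(T)^{\psi=1}$, then $\exp^*(h^1_n(x))=p^{-n}\ev_n(x)$.
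\item If $y\in\NN^{\psi=1}$, then $\nabla y\in\DD^{\psi=1}$ and
$h^1_n(\nabla y)=\exp(p^{-n}\ev_n(y))$.
\end{enumerate}
\end{prop}

\begin{proof}
The first formula is \cite[IV.2.1]{CC99}; see also
\cite[\S II.2]{Be03}. The second one is a case of
\cite[theorem 3.10]{Na14}. In order to check the normalization, we
repeat the argument of \cite[\S II.1]{Be03}.

We have $\nabla y=t\partial y\in\DD$. Let
$w=\frac{\nabla}{\gamma_n-1}y$. The operator $\nabla/(\gamma_n-1)$ acts
on $F_j$ by $p^{-j}\Tr_{F_j/F_n}$ for $j\geq n$, so that
$\ev_j(w)=p^{-n}\ev_n(y)$ for all such $j$. By \eqref{dinn}, the element
$z=(\phi-1)w$ is in $\DD^{\psi=0}$. If $(\phi-1)b=z$, then
$h^1_n(\nabla y)$ is the class of $\sigma\mapsto(\sigma-1)(w-b)$. Now
$w-b$ belongs to $(\btrig[1/t])^{\phi=1}\otimes V$, which is
$\bcris^{\phi=1}\otimes V$ by \cite[lemme 1.1.7]{Be08a}. Its image in
$\bdR\otimes V$ is $\iota_j(w-b)$ for $j\gg0$, and this is congruent to
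$p^{-n}\ev_n(y)$ modulo $\bdR^+\otimes V$.
\end{proof}

\subsection{Differential operators of infinite order}
The elements of $\RR^+$ are the Amice transforms of the distributions
on $\Zp$, and the direct image by a map $f$ sends $(1+\pi)^x$ to
$(1+\pi)^{f(x)}$. In this paragraph, we extend this operation to $\NN$
and to $\DD$.

For $m\geq1$, let $\GG_m$ be the set of series $f(x)=b+x+p^mu(x)$, with
$b\in\Zp$ and $u$ in the Tate algebra $\Zp\langle x\rangle$. By Hensel's
lemma, it is a group under composition. If $f\in\GG_m$, we define
$c_k(f)\in\Zp[[\pi]]$ by Mahler's expansion, and we then substitute
$\partial$ for $x$:
\[ (1+\pi)^{f(x)-x}=\sum_{k\geq0}c_k(f)\binom{x}{k},\qquad
f_*=\sum_{k\geq0}c_k(f)\binom{\partial}{k}. \]

\begin{theo}\label{push}
There exist $m\geq2$ and $r^*\geq r(V)$ such that if $f\in\GG_m$ and
$r\geq r^*$, then the series $f_*$ converges to a continuous operator on
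$\NN^r$. These operators have the following properties:
\begin{enumerate}
\item $(f\circ g)_*=f_*\circ g_*$;
\item if $f(x)=ax+b$, then $f_*=(1+\pi)^b\sigma_a$;
\item if $f(0)=0$ and $f^\flat(x)=f(px)/p$, then
$f_*\circ\phi=\phi\circ f^\flat_*$;
\item if $n\geq\max(m,n(r))$, then
$\ev_n\circ f_*=(U\otimes1)\circ\ev_n$, where $U:F_n\ra F_n$ is a
$\Qp$-linear map which sends $(\eps^{(n)})^x$ to $(\eps^{(n)})^{f(x)}$
for all $x\in\Zp$;
\item if $f_k\in\GG_m$ and $f_k(x)\equiv x\bmod p^k$ for all $x\in\Zp$,
then $(f_k)_*\ra1$ for the operator norm attached to $|\cdot|_r$.
\end{enumerate}
In addition, $f_*(\DD^r)=\DD^r$.
\end{theo}

\begin{proof}
Let $A$ be the integer of lemma \ref{taylor} below. Choose $m$ such that
$p^{m-2}>A+1$, and $r^*\geq\max(r(V),p^m)$. Lemmas \ref{taylor} and
\ref{mahler} show that if $s\geq r^*$, then the $k$th term of $f_*$ has
norm $O(p^{-k/s})$ for $|\cdot|_s$, uniformly in $f$. This proves the
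convergence. It also proves (5), because $c_j(f_k)-c_j(\mathrm{id})$ is
divisible by $\phi^k(\pi)$ in $\Zp[[\pi]]$ and $|\phi^k(\pi)|_r\ra0$.

Let us prove (1). Choose $w\in\Cp$ with $v_p(w-1)=1/s$ and $s\geq r$,
and let $B$ be the algebra of analytic functions over $\Cp$ on the
closed disk $v_p(X)\geq(A+1)/s$. It is an $\RR^r$-algebra by
$1+\pi=w(1+X)$, and $\partial$ extends to $B$ as $(1+X)d/dX$. The norm
of $\binom{\partial}{k}=\frac{(1+X)^k}{k!}(d/dX)^k$ on $B$ is at most
$p^{(A+1)k/s}$, so the series $f_*$ converges on $B$ as well. It sends
$(1+\pi)^x$ to $(1+\pi)^{f(x)}$ for every $x\in\Zp$. Since these elements
span a dense subspace of $B$, property (1) holds on $B$. Let $\NN(w)$ be
the fiber of $\NN^r$ at $\pi=w-1$. By lemma \ref{taylor}, the Taylor
series
\[ z\mapsto\sum_{k\geq0}X^k\otimes
\Big(\binom{\partial}{k}z\Big)(w) \]
defines a continuous map $\NN^r\ra B\otimes_{\Cp}\NN(w)$. This map is
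$\RR^r$-linear and commutes with $\partial$, so it carries $f_*$ to
$f_*\otimes1$. It is injective, because an element of its kernel
vanishes to infinite order at $w$. Hence (1) holds on $\NN^r$.

If $f(x)=x+b$, then (2) is obvious. If $f(x)=ax$, then
$c_k(f)=((1+\pi)^{a-1}-1)^k$. When $a$ is close enough to $1$, the
following computation is valid for the norm $|\cdot|_{r^*}$:
\[ f_*=\sum_k\big(e^{(a-1)t}-1\big)^k\binom{\partial}{k}
=\sum_k(a-1)^k\frac{t^k\partial^k}{k!}
=\sum_k(a-1)^k\binom{\nabla}{k}=\sigma_a. \]
Thus $f_*=\sigma_a$ on $\NN^{r^*}$, and also on $\NN^r$, in which
$\NN^{r^*}$ is dense. We obtain (2) by increasing $m$.

For (3), write $\binom{px}{k}=\sum_{j\leq k}a_{kj}\binom{x}{j}$, so that
$\binom{\partial}{k}\phi(z)=\sum_ja_{kj}\phi(\binom{\partial}{j}z)$. The
integer $a_{kj}$ is the coefficient of $X^k$ in $((1+X)^p-1)^j$. Since
$r\geq A$, Cauchy's inequality on the circle $v_p(X)=A/pr$ gives
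$|a_{kj}|\leq p^{Ak/pr-Aj/r}$. The double series
$\sum_{k,j}c_k(f)a_{kj}\phi(\binom{\partial}{j}z)$ therefore converges
for $|\cdot|_{pr}$, and we can sum over $k$ first. The sum
$\sum_kc_k(f)a_{kj}$ is the $j$th Mahler coefficient of
$(1+\pi)^{f(px)-px}$, which is $\phi(c_j(f^\flat))$. This proves (3).

For (4), let $\zeta=\eps^{(n)}$. The function $x\mapsto\zeta^{f(x)-x}$
has period $p^{n-m}$, so it is a finite sum
$\sum_a\lambda_a\zeta^{(a-1)x}$ with $a\equiv1\bmod p^m$ and
$\lambda_a\in F_n$. By taking Mahler coefficients, we find that the
value of $c_k(f)$ at $\zeta-1$ is $\sum_a\lambda_a(\zeta^{a-1}-1)^k$. It
now follows from (2) that $\ev_n(f_*z)=\sum_a\lambda_a\ev_n(\sigma_az)$,
and we can take $U=\sum_a\lambda_a\sigma_a$.

Finally, increase $r^*$ so that $n(r^*)\geq m$. By (4) and \eqref{dinn},
both $f_*$ and its inverse $(f^{-1})_*$ preserve $\DD^r$.
\end{proof}

It remains to prove the two estimates. The first one is Dwork's trick
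of using Frobenius to enlarge a radius of convergence.

\begin{lemm}\label{taylor}
There is an integer $A\geq1$ such that for every $s\geq r(V)$, there is
a constant $C_s$ with $|\binom{\partial}{k}z|_s\leq C_s\,p^{Ak/s}|z|_s$
for all $z\in\NN^s$ and $k\geq0$.
\end{lemm}

\begin{proof}
Let $e$ be our basis of $\NN^{r(V)}$. There is an integer $c\geq1$ such
that $\partial$ has norm at most $p^{c-1}$ for all the $|\cdot|_s$ with
$r(V)\leq s\leq pr(V)$. The norm of $\binom{\partial}{j}$ is then at most
$p^{cj}$. Let $A\geq cp^{c+1}r(V)$. We fix $s$ in the above interval, and
we prove the lemma for $s'=p^ns$.

On the circle $v_p(X)=A/s'$, we have
\[ v_p((1+X)^{p^n}-1)\geq\min_{0\leq i\leq n}
\Big(i+\frac{A}{p^is}\Big)\geq c. \]
If $\binom{p^nx}{k}=\sum_ja_{kj}\binom{x}{j}$, then $a_{kj}$ is the
coefficient of $X^k$ in $((1+X)^{p^n}-1)^j$, so that
$|a_{kj}|\leq p^{Ak/s'-cj}$. Hence the coordinates of
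\[ \binom{\partial}{k}\phi^n(e_i)
=\phi^n\Big(\sum_ja_{kj}\binom{\partial}{j}e_i\Big) \]
in the basis $\phi^n(e)$ have norm at most $p^{Ak/s'}$ for
$|\cdot|_{s'}$. If $g\in\RR^{s'}$, then
$|\binom{\partial}{k}g|_{s'}\leq p^{k/s'}|g|_{s'}$. Leibniz's rule now
gives the estimate, with constant $1$, for the norm attached to the basis
$\phi^n(e)$. That norm is equivalent to $|\cdot|_{s'}$.
\end{proof}

\begin{lemm}\label{mahler}
If $f\in\GG_m$ and $s\geq p^m$, then
$|c_k(f)|_s\leq p^{1-kp^{m-2}/s}$.
\end{lemm}

\begin{proof}
It is enough to bound $c_k(f)$ at $\pi=w-1$, for $w\in\Cp$ with
$v_p(w-1)\geq1/s$. Let $h\geq0$ be the least integer such that
$p^{h+m}\geq s$. We have $v_p(w^{p^{h+m}}-1)\geq1>1/(p-1)$. If $i\in\Zp$
and $x=i+p^hy$, then $f(x)-x=f(i)-i+p^{h+m}u_i(y)$ with
$u_i\in\Zp\langle y\rangle$, so that
\[ w^{f(x)-x}=w^{f(i)-i}\exp\big(u_i(y)\log(w^{p^{h+m}})\big)
\in\OO_{\Cp}\langle y\rangle. \]
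By Amice's theorem \cite{Am64}, the $\lfloor k/p^h\rfloor!\binom{x}{k}$
form an orthonormal basis of the space of functions which are analytic
on each class modulo $p^h$. The $k$th Mahler coefficient of
$w^{f(x)-x}$ is therefore divisible by $\lfloor k/p^h\rfloor!$, whose
valuation is at least $k/p^{h+1}-1$. Since $p^{h+m}\leq ps$, this is at
least $kp^{m-2}/s-1$.
\end{proof}

\section{Explicit formulas for Iwasawa cohomology}

In this chapter, we apply theorem \ref{push} to the logarithm. Since the
logarithm turns multiplication into addition, it turns the action of
$\Gamma$ into multiplication by powers of $1+\pi$.

\subsection{The Mellin transform}
For $k\geq m$, let $f_k(x)=p^{-k}\log(1+p^kx)$. Since $p$ is odd, we have
$f_k\in x+p^k\Zp\langle x\rangle\subset\GG_m$. Note that
$f_k^\flat=f_{k+1}$.

\begin{prop}\label{mellin}
There is a unique additive map $\MM:\NN^{\psi=0}\ra\NN$ such that
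\[ \MM\big(\sigma_a((1+\pi)\phi^k(z))\big)
=\kappa(\sigma_a)\,\phi^{k-1}((f_k)_*z) \]
for all $a\in\Zp^*$, $k\geq m$ and $z\in\NN$. It has the following
properties:
\begin{enumerate}
\item $\MM(\lambda y)=\kappa(\lambda)\MM(y)$ for all
$\lambda\in\HH(\Gamma)$;
\item it induces bijections $(\NN^{\psi=0})^\omega\ra\NN$ and
$(\DD^{\psi=0})^\omega\ra\DD$;
\item for $n\gg0$, it maps $(\NN^{r_{n+1}})^{\psi=0}$ continuously to
$\NN^{r_n}$, and $\ev_n\circ\,\MM=\mu_n\circ\ev_{n+1}$ on that space.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $k$. The $\Gamma$-module $\NN^{\psi=0}$ is the direct sum of the
$\sigma_a((1+\pi)\phi^k(\NN))$ for $a\in(\ZZ/p^k)^*$. To see that $\MM$
is well defined, we only need to check that the formula is consistent
when $a\equiv1\bmod p^k$. In that case
$\sigma_a((1+\pi)\phi^k(z))=(1+\pi)\phi^k(g_*z)$, where
$g(x)=ax+(a-1)/p^k$. We have $f_k\circ g=f_k+p^{-k}\log(a)$, so that
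by theorem \ref{push},
\[ \phi^{k-1}((f_k)_*g_*z)=(1+\pi)^{\log(a)/p}\phi^{k-1}((f_k)_*z), \]
as required. The maps obtained for $k$ and for $k+1$ agree because
$(f_k)_*\phi=\phi(f_{k+1})_*$.

The formula for $k=m$ gives the continuity in (3), and hence (1). The
map $a\mapsto\log(a)/p$ is a bijection from $(1+p\Zp)/(1+p^m\Zp)$ to
$\ZZ/p^{m-1}$, and $(f_m)_*$ is bijective on $\NN$ and on $\DD$. Thus
$\MM$ maps $(1+\pi)\phi(\NN)$ bijectively to $\NN$, and
$(1+\pi)\phi(\DD)$ bijectively to $\DD$. This implies (2), since an
element of $(\NN^{\psi=0})^\omega$ can be written in a unique way as
\begin{equation}\label{average}
y=\sum_{\delta\in\Delta}\omega(\delta)^{-1}\delta(y_1)
\quad\text{with $y_1\in(1+\pi)\phi(\NN)$,}
\end{equation}
and then $\MM(y)=(p-1)\MM(y_1)$.

Both sides of the formula in (3) are $\eta_n$-equivariant, so we may
assume that $y=(1+\pi)\phi^m(z)$. Let $j=n+1-m$ and $\zeta=\eps^{(j)}$.
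We have $\ev_{n+1}(y)=\eps^{(n+1)}\ev_j(z)$ and
$\ev_n(\MM y)=\ev_j((f_m)_*z)$. The formula now follows from item (4) of
theorem \ref{push}, because
$\mu_n(\eps^{(n+1)}\zeta^x)=\eta_n(\sigma_{1+p^mx})=\zeta^{f_m(x)}$ for
all $x\in\Zp$.
\end{proof}

\subsection{Iwasawa cohomology and the $(\phi,\Gamma)$-module}
The connection $\partial$ does not preserve $\Dd(T)$. Nevertheless, $\MM$
does.

\begin{theo}\label{integral}
The map $\MM$ induces a bijection $(\Dd(T)^{\psi=0})^\omega\ra\Dd(T)$. If
$y\in\Dd(T)^{\psi=0}$, then $\MM(y)$ is the limit for the weak topology
of the sums
\[ S_k=\sum_{a\in(\ZZ/p^k)^*}\kappa(\sigma_a)\phi^{k-1}(y_{a,k}),
\quad\text{where}\quad
y_{a,k}=\psi^k((1+\pi)^{-1}\sigma_a^{-1}y), \]
for any choice of representatives $a\in\Zp^*$.
\end{theo}

\begin{proof}
Fix a basis of $\Dd(T)$, and let $\|\cdot\|_s$ be the norms which it
defines on $\DD$. Take $r\geq r^*$ so large that it is a basis of
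$\DD^r$, that $y\in\DD^r$, and that lemma \ref{bounded} below applies.
The norms $\|\cdot\|_r$ and $|\cdot|_r$ are equivalent on $\DD^r$, since
$\DD^r[1/t]=\NN^r[1/t]$.

We have $y=\sum_a\sigma_a((1+\pi)\phi^k(y_{a,k}))$, and therefore
\[ \MM(y)-S_k=\sum_a\kappa(\sigma_a)\,
\phi^{k-1}\big(((f_k)_*-1)y_{a,k}\big). \]
The $\sigma_a^{-1}y$ are in $\Dd(T)$ and are bounded for $\|\cdot\|_r$.
By lemma \ref{bounded}, the $\|y_{a,k}\|_r$ are bounded independently of
$a$ and $k$. The same lemma and item (5) of theorem \ref{push} then show
that $\eps_k=\|\MM(y)-S_k\|_{p^{k-1}r}$ tends to $0$.

Let $J\geq0$. For $j\leq J$, the coefficient of $\pi^j$ in a coordinate
of $\MM(y)-S_k$ has absolute value at most $p^{J/r}\eps_k$. The
coordinates of $S_k$ have their coefficients in $\Zp$, so the same is
true for $\MM(y)$. In other words $\MM(y)\in\Dd(T)$, and the above bound
says that $S_k\ra\MM(y)$ for the weak topology.

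Conversely, let $x\in\Dd(T)$, and increase $r$ so that $x\in\DD^r$. Write
$x=\sum_a\kappa(\sigma_a)\phi^{k-1}(x_{a,k})$, where $a$ now runs through
representatives of $(1+p\Zp)/(1+p^k\Zp)$ and
$x_{a,k}=\psi^{k-1}(\kappa(\sigma_a)^{-1}x)$. The preimage of $x$ in
$(1+\pi)\phi(\DD)$ is
\[ y_1=\sum_a(1+\pi)^a\phi^k\big(\sigma_a(f_k^{-1})_*x_{a,k}\big). \]
The $x_{a,k}$ are bounded for $\|\cdot\|_r$, and so are the operators
$\sigma_a$. Hence the difference between $y_1$ and the element
$\sum_a(1+\pi)^a\phi^k(\sigma_ax_{a,k})$ of $\Dd(T)$ has a norm
$\|\cdot\|_{p^kr}$ which tends to $0$. As before, $y_1\in\Dd(T)$, and
\eqref{average} gives the surjectivity.
\end{proof}

The next lemma is where we use the fact that $\Dd(T)$ is \'etale.

\begin{lemm}\label{bounded}
If $r$ is large enough, there is a constant $C$ such that for all
$k\geq0$:
\begin{enumerate}
\item $\|z\|_{p^kr}\leq\max(1,\|z\|_r)^{1/p^k}$ for
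$z\in\Dd(T)\cap\DD^r$;
\item $\|\phi^k(z)\|_{p^kr}\leq C\|z\|_r$ for $z\in\DD^r$;
\item $\|\psi^k(z)\|_r\leq C\|z\|_{p^kr}$ for $z\in\DD^{p^kr}$.
\end{enumerate}
\end{lemm}

\begin{proof}
The inequality (1) can be checked on a monomial $a\pi^j$ with $a\in\Zp$,
for which it is clear. Let $Q\in\mathrm{GL}_d(\Ad)$ be the matrix of
$\phi$, and take $r$ such that $Q$ and $Q^{-1}$ have entries in $\RR^r$.
The matrix of $\phi^k$ is $Q\phi(Q)\cdots\phi^{k-1}(Q)$. Its norm
$|\cdot|_{p^kr}$ is at most $\prod_{j=1}^k|Q|_{p^jr}$, which is bounded
independently of $k$ by (1). The same holds for its inverse. This proves
(2), and it reduces (3) to the case of a series $g\in\RR^{p^kr}$.

Write $g=\sum_{i=0}^{p^k-1}\pi^i\phi^k(g_i)$, so that
$\psi^k(g)=\sum_i(-1)^ig_i$. Since $r>1$, we have
$|\phi^k(\pi)/\pi^{p^k}-1|_{p^kr}<1$. It follows that $g$ has the same
norm as $\sum_i\pi^ig_i(\pi^{p^k})$, that is
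$|g|_{p^kr}=\max_ip^{-i/p^kr}|g_i|_r$. Hence
$|\psi^k(g)|_r\leq p|g|_{p^kr}$.
\end{proof}

We now set $\LL=\MM\circ(1-\phi):\NN^{\psi=1}\ra\NN$.

\begin{proof}[Proof of theorem A]
Since $\psi((1+\pi)^{-1}\phi(z))=0$ for all $z$, the sums $S_k$ attached
to $y=(1-\phi)x$ are those in the statement. The first assertion
therefore follows from theorem \ref{integral}.

Let $X=H^1_{Iw}(T)^\omega$, which we view as a $\Zp[[\pi]]$-module through
$\kappa$. Its torsion is killed by the unit $P(\pi)$ of $\Ad$. The
localization of $X$ at the prime ideal $(p)$ is therefore free of rank
$d$, and so is $\Ad\otimes_{\Zp[[\pi]]}X$. By Nakayama's lemma, it is
enough to show that the image of $X$ spans $\Dd(T)/p$ over $\Fp((\pi))$.

The module $X/pX$ injects into $\Dd(T)/p$, on which the kernel of
$1-\phi$ is the finite group $(T/pT)^H$. By theorem \ref{integral}, $\MM$
is injective on $(\Dd(T)^{\psi=0})^\omega/p$. The $\Fp[[\pi]]$-linear map
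$\LL:X/pX\ra\Dd(T)/p$ thus has a finite kernel. Its image has rank $d$,
which is the dimension of $\Dd(T)/p$.
\end{proof}

\subsection{Bloch-Kato's sequence and the Hodge-Tate sequence}
For $n\gg0$, the map $\iota_n\circ\LL$ is defined on all of
$\DD^{\psi=1}$. We shall define $\spe_n$ by the formula
\begin{equation}\label{defsp}
\spe_n(h^1_{n+1}(x))=\iota_n(\LL x)\bmod t\,\ddif{n}.
\end{equation}

\begin{proof}[Proof of theorem B]
If $X$ is a $\Lambda$-module, write $X_\eta$ for
$F_n\otimes_{\Lambda,\eta_n}X$. We take $n$ large enough that
$P(\eps^{(n)}-1)\neq0$. By proposition \ref{iw}, the space
$H^1_{Iw}(T)_\eta$ has dimension $d$, and $h^1_{n+1}$ identifies it with
$H^1(F_{n+1},V)_\eta$. Formula \eqref{defsp}, for $x\in H^1_{Iw}(T)$,
therefore defines an $F_n$-linear map
$H^1(F_{n+1},V)_\eta\ra\ddif{n}/t$. We let $\spe_n$ be its composition
with the projection from $H^1(F_{n+1},V)$. By theorem A,
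$\LL(H^1_{Iw}(T))$ generates $\DD^r$ for some $r$. For $n\geq n(r)$ our
map is surjective, and hence bijective. This is the first assertion.

Formula \eqref{defsp} actually holds for all $x\in\DD^{\psi=1}$. Indeed,
both sides vanish on $(\gamma_{n+1}-1)\DD^{\psi=1}$, and $\DD^{\psi=1}$
is the sum of that space and of $H^1_{Iw}(T)[1/p]$ by item (3) of
proposition \ref{iw}.

Let $x\in H^1_{Iw}(T)$. The second component of $\spe_n(h^1_{n+1}(x))$ in
\eqref{sen} is $\ev_n(\LL x)$. Since $\mu_n$ kills $F_n$, propositions
\ref{mellin} and \ref{formulas} give
\[ \ev_n(\LL x)=\mu_n(\ev_{n+1}(x)-\ev_n(x))=\mu_n(\ev_{n+1}(x))
=p^{n+1}\mu_n(\exp^*h^1_{n+1}(x)). \]
This is the commutativity of the square on the right.

Let $y\in\NN^{\psi=1}$. We have $\LL(\nabla y)=p^{-1}t\,\LL(y)$ and
$\iota_n(t)=p^{-n}t$, and as above $\ev_n(\LL y)=\mu_n(\ev_{n+1}(y))$.
By proposition \ref{formulas},
\[ \spe_n\big(\exp(p^{-n-1}\ev_{n+1}(y))\big)
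=\spe_n(h^1_{n+1}(\nabla y))=p^{-n-1}t\,\mu_n(\ev_{n+1}(y)). \]
By lemma \ref{lift} below, the identity $\spe_n(\exp(u))=t\mu_n(u)$
therefore holds for $u=P(\gamma-1)u'$, whenever
$\Tr_{F_{n+1}/F_n}(u')=0$. Both sides are $\eta_n$-equivariant, so they
vanish on $F_n\otimes\tan(V)$, and we can divide by $P(\eps^{(n)}-1)$.
The square on the left commutes.

Let us compare the lattices. By item (2) of proposition \ref{iw}, the
images under $\spe_n$ of $H^1(F_{n+1},T)$ and of $h^1_{n+1}(H^1_{Iw}(T))$
agree up to the factor $P(\eps^{(n)}-1)$, which divides
$(\eps^{(n)}-1)^{\deg P}$. Let $\{x_i\}$ be a finite set of generators of
$H^1_{Iw}(T)$, and let $\{v_j\}$ be a basis of $T$. By theorem A, the
$\LL(x_i)$ generate $\Dd(T)$. By \cite{CC98}, each of the families
$\{\LL(x_i)\}$ and $\{v_j\}$ is then a linear combination of the other,
with coefficients which are overconvergent Witt vectors
$u=\sum_{k\geq0}p^k[u_k]$. For these finitely many $u$, there is a
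constant $C$ such that $v_{\mathbf{E}}(u_k)\geq-C(k+1)$. If $p^n\geq C$,
then
\[ v_p(\theta(\phi^{-n}(u)))\geq\min_{k\geq0}
\big(k-C(k+1)p^{-n}\big)=-Cp^{-n}. \]
Since $v_p(\eps^{(n)}-1)\geq p^{-n}$, the last assertion follows.
\end{proof}

\begin{lemm}\label{lift}
Let $n\geq n(r(V))$. If $u\in F_{n+1}\otimes\ddR(V)$ and
$\Tr_{F_{n+1}/F_n}(u)=0$, then there exists $y\in\NN^{\psi=1}$ such that
$\ev_{n+1}(y)\equiv P(\gamma-1)u$ modulo $F_{n+1}\otimes\Fil^0$.
\end{lemm}

\begin{proof}
Let $r=r(V)$. Since $\RR^r/t=\prod_{j\geq n(r)}F_j$, there is
$y_0\in\NN^r$ with $\ev_j(y_0)=0$ for $n(r)\leq j\leq n$ and
$\ev_j(y_0)=u$ for $j>n$. All the $\ev_j$ vanish on $(\psi-1)y_0$, which
is therefore in $\DD^r$. By item (3) of proposition \ref{iw}, there is
$z\in\DD$ such that $(\psi-1)z=P(\gamma-1)(\psi-1)y_0$. As $\psi$ maps
$\DD^{ps}$ to $\DD^s$ for $s\geq r$, this equation forces $z\in\DD^r$. We
can take $y=P(\gamma-1)y_0-z$.
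\end{proof}

\begin{coro}\label{logs}
Let $A$ be an abelian variety over $\Qp$ with Tate module $T$. Let
$\mathcal{T}$ be the lattice of $\Cp\otimes\operatorname{Lie}(A)$ which
is the inverse image of $\OO_{\Cp}\otimes T$ under the Hodge-Tate map.
Let $A_n$ be the kernel of the trace $A(F_{n+1})\ra A(F_n)$. There is an
integer $c$ such that for $n\gg0$, $(\eps^{(n)}-1)^c$ maps each of
$\OO_{\Cp}\cdot\mu_n(\log A_n)$ and $(\eps^{(1)}-1)\mathcal{T}$ into the
other.
\end{coro}

\begin{proof}
Let $\nu=(\gamma_{n+1}-1)/(\gamma_n-1)$, let $Y=H^1(F_{n+1},T)^\omega$
and let $Z$ be the kernel of $\nu$ on $Y$. The Kummer map is
$\exp\circ\log$, and it identifies the pro-$p$ part of $A(F_{n+1})$ with
the kernel of $\exp^*$ on $H^1(F_{n+1},T)$ \cite[3.10.1 and 3.11]{BK90}.
Since $\mu_n$ is injective on $\exp^*(Z)$, theorem B shows that
$t\mu_n(\log A_n)$ is the intersection of $\spe_n(Z)$ with
$tF_n\otimes\tan(V)$. It is therefore enough to compare $\spe_n(Z)$ with
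$(\eps^{(1)}-1)\spe_n(Y)$.

We have $(\gamma_n-1)Y\subset Z$ and $\eta_n(\gamma_n)=\eps^{(1)}$, which
gives one inclusion. If $z\in Z$, then $P(\gamma-1)z=h^1_{n+1}(x)$ with
$x\in H^1_{Iw}(T)$, and $\nu x=(\gamma_{n+1}-1)x'$ for some $x'$, by
proposition \ref{iw}. The element $x-(\gamma_n-1)x'$ is killed by $\nu$,
hence by $\LL$. This shows that
$P(\eps^{(n)}-1)\spe_n(Z)\subset(\eps^{(1)}-1)\spe_n(Y)$.
\end{proof}

\begin{rema}\label{base}
Let $K$ be any finite extension of $\Qp$, and let $W$ be a de Rham
representation of $G_K$ with weights in $\{0,1\}$. Our results apply to
the induced representation $V$. We then have $\ddR(V)=\ddR(W)$ and
$H^1(F_n,V)=H^1(K\otimes F_n,W)$. If $K$ is linearly disjoint from the
$F_n$, then $V$ and $W$ have the same $(\phi,\Gamma)$-module and the same
Iwasawa cohomology. If $K$ is unramified, a $p$-divisible group over
$\OO_K$ has a Weil restriction to $\Zp$, to which theorem C applies.
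\end{rema}

\subsection{Points of $p$-divisible groups}
In this paragraph, $T$ is the Tate module of a $p$-divisible group over
$\Zp$, and $\omega$ is as in theorem C. We write $D$ for $\dcris(V)$ and
$N$ for $N(T)$. We have $\NN=\RR\otimes D$. On $\RR^+\otimes D$, the map
$\ev_n(g\otimes v)=g(\eps^{(n)}-1)\otimes\phi^{-n}(v)$ is defined for all
$n\geq0$, and $\ev_0(x)=x(0)$. The first formula of proposition
\ref{formulas} holds for all $n\geq1$ \cite[\S II.2]{Be03}.

We need the following properties of the Wach module (see \cite{Be04} and
the appendix of \cite{Be03}). Let $q=\phi(\pi)/\pi$, and let
$(\phi^k)^*N$ be the $\Zp[[\pi]]$-module generated by $\phi^k(N)$.
\begin{itemize}
\item[(a)] $N$ is free over $\Zp[[\pi]]$, a basis of $N$ is a basis of
$\Dd(T)$, and $\Gamma$ preserves $N$ and acts trivially on $N/\pi N$.
\item[(b)] $q\cdot\phi^*N\subset N\subset\phi^*N$.
\item[(c)] $(t/\pi)\RR^+\otimes D\subset\RR^+\otimes_{\Zp[[\pi]]}N
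\subset\RR^+\otimes D$.
\item[(d)] $\Dd(T)^{\psi=1}\subset\pi^{-1}N$, and
$\Dd(T)^{\psi=1}\subset N$ if $\Qp$ is not a quotient of $V$.
\end{itemize}
By (c), the map $x\mapsto x(0)$ identifies $N/\pi N$ with a lattice $M$ of
$D$. By (b), this lattice is stable under $\phi^{-1}$ and $p\phi$. The
unit eigenvalues of these two operators come from the \'etale and the
multiplicative parts of the group. If $T$ is not anomalous, then
$1-\phi^{-1}$ and $1-p\phi$ are therefore automorphisms of $M$.

\begin{lemm}\label{wach}
If $k\geq0$, then $(\phi^k)^*N$ is the set of
$x\in\Dd(T)\cap(\RR^+\otimes D)$ such that
$\ev_n(x)\in F_n\otimes\Fil^0$ for all $n>k$.
\end{lemm}

\begin{proof}
Let $e$ be a basis of $N$. By (a), $\iota_n(e)$ is a basis of $\ddif{n}$
for $n\gg0$. If $n\geq1$, then $\iota_{n+1}(q)$ is a unit, so (b) shows
that $\iota_{n+1}(e)$ and $\iota_{n+1}(\phi(e))=\iota_n(e)$ generate the
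same $F_{n+1}[[t]]$-module. By descending induction, $\iota_n(e)$ is a
basis of $\ddif{n}$ for all $n\geq1$. Hence $\iota_n(\phi^k(e))$ is a basis
of $\ddif{n}$ for all $n>k$, which gives one inclusion.

Conversely, let $x$ satisfy the conditions. By (c), its coordinates in
the basis $\phi^k(e)$ belong to $\phi^k(\pi/t)\RR^+$. Their only possible
poles are at the conjugates of the $\eps^{(n)}-1$ with $n>k$, and these
are excluded because $\iota_n(x)\in\ddif{n}$. The coordinates are thus in
$\RR^+\cap\Ad=\Zp[[\pi]]$.
\end{proof}

\begin{lemm}\label{melwach}
The map $\MM$ induces a bijection $((\phi^*N)^{\psi=0})^\omega\ra N$, and
$\ev_n\circ\,\MM=\mu_n\circ\ev_{n+1}$ on this module for all $n\geq1$.
\end{lemm}

\begin{proof}
The operator $(f_k)_*$ fixes the elements of $D$, since they are killed
by $\partial$. Hence if $\lambda\in\HH(\Gamma)$ and $v\in D$, then
\begin{equation}\label{classical}
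\MM(\lambda\cdot(1+\pi)\otimes v)=\kappa(\lambda)\otimes\phi^{-1}(v).
\end{equation}
The $\HH(\Gamma)$-module $(\RR^+)^{\psi=0}$ is free on $1+\pi$. It follows
that $\MM$ maps $((\RR^+\otimes D)^{\psi=0})^\omega$ bijectively to
$\RR^+\otimes D$, and that the formula for $\ev_n$ holds there for all
$n\geq1$. For $y$ in that space, $\ev_{n+1}(y)$ lies in
$(\ker\Tr_{F_{n+1}/F_n})^\omega\otimes D$, on which $\mu_n$ is bijective.
So $\ev_{n+1}(y)\in F_{n+1}\otimes\Fil^0$ if and only if
$\ev_n(\MM y)\in F_n\otimes\Fil^0$. We conclude by theorem \ref{integral}
and by lemma \ref{wach} for $k=0$ and $k=1$.
\end{proof}

\begin{proof}[Proof of theorem C]
The group $\Delta$ acts on $\pi^jN/\pi^{j+1}N$ by $\omega_0^j$. By (d) and
our hypothesis, we have $H^1_{Iw}(T)^\omega=(N^{\psi=1})^\omega$. If
$j\geq1$, then $\phi$ preserves $\pi^jN$ by (b), and it acts on
$\pi^jN/\pi^{j+1}N\simeq M$ by $p^j\phi$. The operator $1-p^j\phi$ is
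invertible on $M$ if $j\geq2$, and also if $j=1$ and $T$ is not anomalous.
Hence $1-\phi$ is bijective on $(\pi N)^\omega$.

Let $y\in((\phi^*N)^{\psi=0})^\omega$. Write it as in \eqref{average},
with $y_1=(1+\pi)\phi(z)$ and $z\in N$, and let $v=z(0)\in M$. By
\eqref{classical} and the definitions,
\[ \MM(y)(0)=(p-1)v\quad\text{and}\quad\ev_1(y)=\tau\otimes v, \]
where $\tau=\sum_\delta\omega(\delta)^{-1}\delta(\eps^{(1)})\neq0$. In view
of lemma \ref{melwach}, we must find for which $v$ the equation
$(1-\phi)x=y$ has a solution $x\in N^\omega$, and show that it is unique.
Such an $x$ automatically satisfies $\psi(x)=x$.

Suppose that $\omega\neq1$. Then $N^\omega=(\pi N)^\omega$, so there is a
solution if and only if $y\in N$, and it is unique. By lemma \ref{wach},
this condition means that $v\in\Fil^0$. Note that in this case
$\ev_1(x)=\ev_1(y)+x(0)=\tau\otimes v$.

Suppose that $\omega=1$, so that $T$ is not anomalous, $\tau=-1$ and
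$y(0)=(p-1)\phi(v)$. A solution must have $x(0)=u$, where
$u=(p-1)(\phi^{-1}-1)^{-1}v\in M$, and it is therefore unique. It
satisfies
\[ \ev_1(x)=u-v=-(1-\phi)^{-1}(1-p\phi)v, \]
and this must lie in $\Fil^0$. Conversely, if $u-v\in\Fil^0$, lift $u$ to
$x_0\in N^\omega$. The element $y-(1-\phi)x_0$ of $\phi^*N$ is in $N$ by
lemma \ref{wach}, and it vanishes at $0$. It is thus in
$(\pi N)^\omega=(1-\phi)(\pi N)^\omega$, and there is a solution. This
proves that $\LL:H^1_{Iw}(T)^\omega\ra N_\omega(T)$ is an isomorphism.

We turn to the finite levels. The characters $\omega_0^i$ which occur in
$T/pT$ come from finite flat group schemes of order $p$ over $\Zp$, so
they are equal to $1$ or to $\omega_0$ by \cite{TO70}. Our hypothesis
then implies that $\omega\omega_0$ is not a quotient of $T/pT$, and hence
that $H^2_{Iw}(T)^\omega=0$. By proposition \ref{iw}, $\LL$ identifies
$H^1(F_{n+1},T)^\omega$ with $N_\omega(T)/\phi^n(\pi)N_\omega(T)$.

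The kernel of $\exp^*$ is $H^1_g$, and $H^1_g/H^1_f$ is dual to
$\dcris(V^*(1))/(1-\phi)$ \cite[\S3]{BK90}. The group $\Gamma$ acts
trivially on that space, which is zero if $T$ is not anomalous. Thus
$H^1_f(F_{n+1},T)^\omega$ is the image of the set of
$x\in H^1_{Iw}(T)^\omega$ such that $\ev_{n+1}(x)=0$. If $y=(1-\phi)x$,
then
\[ \ev_{n+1}(x)=\ev_1(x)+\sum_{j=1}^n\ev_{j+1}(y), \]
and the terms lie in distinct summands of
$F_{n+1}=F_1\oplus\bigoplus_j\ker\Tr_{F_{j+1}/F_j}$. The above formulas
for $\ev_1(x)$ and lemma \ref{melwach} show that they all vanish if and
only if $\ev_j(\LL x)=0$ for $0\leq j\leq n$. This means that $\LL(x)$ is
divisible by $\phi^n(\pi)$ in $\RR^+\otimes D$. Since $\phi^n(\pi)$ is a
unit of $\Ad$, lemma \ref{wach} shows that it is equivalent to
$\LL(x)\in\phi^n(\pi)\cdot(\phi^n)^*N$. By (b), the latter module is
contained in $\pi N$, hence in $N_\omega(T)$. Dividing by $\phi^n(\pi)$
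gives the second isomorphism.
\end{proof}

\begin{rema}
By \eqref{classical}, the map $\LL$ is in this case Perrin-Riou's
regulator \cite{PR94}, in the form used in \cite{LLZ11}, composed with
$\kappa\otimes\phi^{-1}$. Theorem C therefore identifies the image of
$H^1_{Iw}(T)^\omega$ under that regulator.
\end{rema}

\appendix
\section{The action of vector fields}

The infinitesimal version of theorem \ref{push} is that the vector field
$x^k\,d/dx$ acts by $t\partial^k$. For any $p$-adic representation $V$,
the operator $\partial=t^{-1}\nabla$ is defined on $\DD[1/t]$, where
$\DD=\DD^\dagger_{\mathrm{rig}}(V)$. The operator $t\partial^2$ is, up to
sign, a case of Dospinescu's formula \cite{Do12} for the action of
$\mathfrak{gl}_2$ in dimension $2$. The next vector field already forces
the hypothesis of this article.

\begin{prop}
The module $\DD$ is stable under $t\partial^2$ and $t\partial^3$ if and
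only if $V$ is de Rham with Hodge-Tate weights in $\{0,1\}$.
\end{prop}

\begin{proof}
If $V$ is such a representation, then
$t\partial^k\DD\subset t\NN\subset\DD$ for all $k$.

Conversely, since $t^k\partial^k=\nabla(\nabla-1)\cdots(\nabla-k+1)$, the
hypothesis says that
\[ \nabla(\nabla-1)\DD\subset t\DD\quad\text{and}\quad
\nabla(\nabla-1)(\nabla-2)\DD\subset t^2\DD. \]
Let $e$ be a basis of $\DD$, and for $n\gg0$ let $W$ be the
$F_n[[t]]$-module generated by $\iota_n(e)$. The operator $\nabla$ is
$F_n$-linear on $W$. By applying the two inclusions to $e$ and to $te$, we
see that $\nabla$ is diagonalizable on $W/t^2W$, and that its eigenvalues
on $W/tW$ are in $\{0,1\}$. Its eigenvalues on $t^jW/t^{j+1}W$ are then
in $\{j,j+1\}$, so that $\nabla$ and $\nabla-1$ are bijective on $t^2W$.

A basis of eigenvectors of $W/tW$ can therefore be lifted, first to
$W/t^2W$ and then to $W$, to a basis $\{w_i\}$ with $\nabla w_i=h_iw_i$
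and $h_i\in\{0,1\}$. The $t^{-h_i}w_i$ form a horizontal basis of
$W[1/t]$. By Fontaine's criterion (see \cite[\S5.3]{Be02}), $V$ is de
Rham, and its weights are the $h_i$.
\end{proof}

\begin{thebibliography}{LLZ11}

\bibitem[Am64]{Am64} Y. Amice, \emph{Interpolation $p$-adique}, Bull.
Soc. Math. France 92 (1964).

\bibitem[BB08]{BB08} D. Benois, L. Berger, \emph{Th\'eorie d'Iwasawa des
repr\'esentations cristallines II}, Comment. Math. Helv. 83 (2008).

\bibitem[Be02]{Be02} L. Berger, \emph{Repr\'esentations $p$-adiques et
\'equations diff\'erentielles}, Invent. Math. 148 (2002).

\bibitem[Be03]{Be03} L. Berger, \emph{Bloch and Kato's exponential map:
three explicit formulas}, Doc. Math., Extra Vol. Kato (2003).

\bibitem[Be04]{Be04} L. Berger, \emph{Limites de repr\'esentations
cristallines}, Compos. Math. 140 (2004).

\bibitem[Be08a]{Be08a} L. Berger, \emph{Construction de
$(\phi,\Gamma)$-modules: repr\'esentations $p$-adiques et $B$-paires},
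Algebra Number Theory 2 (2008).

\bibitem[Be08b]{Be08b} L. Berger, \emph{\'Equations diff\'erentielles
$p$-adiques et $(\phi,N)$-modules filtr\'es}, Ast\'erisque 319 (2008).

\bibitem[BK90]{BK90} S. Bloch, K. Kato, \emph{$L$-functions and Tamagawa
numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser (1990).

\bibitem[BL17]{BL17} K. B\"uy\"ukboduk, A. Lei, \emph{Integral Iwasawa
theory of Galois representations for non-ordinary primes}, Math. Z. 286
(2017).

\bibitem[CC98]{CC98} F. Cherbonnier, P. Colmez, \emph{Repr\'esentations
$p$-adiques surconvergentes}, Invent. Math. 133 (1998).

\bibitem[CC99]{CC99} F. Cherbonnier, P. Colmez, \emph{Th\'eorie d'Iwasawa
des repr\'esentations $p$-adiques d'un corps local}, J. Amer. Math. Soc.
12 (1999).

\bibitem[Co10]{Co10} P. Colmez, \emph{$(\phi,\Gamma)$-modules et
repr\'esentations du mirabolique de $\mathrm{GL}_2(\Qp)$}, Ast\'erisque
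330 (2010).

\bibitem[Do12]{Do12} G. Dospinescu, \emph{Actions infinit\'esimales dans
la correspondance de Langlands locale $p$-adique}, Math. Ann. 354 (2012).

\bibitem[KPX]{KPX} K. Kedlaya, J. Pottharst, L. Xiao, \emph{Cohomology of
arithmetic families of $(\phi,\Gamma)$-modules}, J. Amer. Math. Soc. 27
(2014).

\bibitem[Ko03]{Ko03} S. Kobayashi, \emph{Iwasawa theory for elliptic
curves at supersingular primes}, Invent. Math. 152 (2003).

\bibitem[LLZ10]{LLZ10} A. Lei, D. Loeffler, S. Zerbes, \emph{Wach modules
and Iwasawa theory for modular forms}, Asian J. Math. 14 (2010).

\bibitem[LLZ11]{LLZ11} A. Lei, D. Loeffler, S. Zerbes, \emph{Coleman maps
and the $p$-adic regulator}, Algebra Number Theory 5 (2011).

\bibitem[Na14]{Na14} K. Nakamura, \emph{Iwasawa theory of de Rham
$(\phi,\Gamma)$-modules over the Robba ring}, J. Inst. Math. Jussieu 13
(2014).

\bibitem[PR94]{PR94} B. Perrin-Riou, \emph{Th\'eorie d'Iwasawa des
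repr\'esentations $p$-adiques sur un corps local}, Invent. Math. 115
(1994).

\bibitem[Po03]{Po03} R. Pollack, \emph{On the $p$-adic $L$-function of a
modular form at a supersingular prime}, Duke Math. J. 118 (2003).

\bibitem[RJ18]{RJ18} J. Rodrigues Jacinto, \emph{$(\phi,\Gamma)$-modules
de de Rham et fonctions $L$ $p$-adiques}, Algebra Number Theory 12
(2018).

\bibitem[Sp12]{Sp12} F. Sprung, \emph{Iwasawa theory for elliptic curves
at supersingular primes: a pair of main conjectures}, J. Number Theory
132 (2012).

\bibitem[Ta67]{Ta67} J. Tate, \emph{$p$-divisible groups}, Proc. Conf.
Local Fields (Driebergen), Springer (1967).

\bibitem[TO70]{TO70} J. Tate, F. Oort, \emph{Group schemes of prime
order}, Ann. Sci. \'Ecole Norm. Sup. 3 (1970).

\end{thebibliography}

\end{document}
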